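# Newton's method with exact line search for algebraic Riccati equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benner and Byers added an exact line search to Newton's method for the algebraic Riccati equation in 1998. The convergence theorems for their method assume that the computed step sizes stay away from zero. We remove this assumption. From every stabilizing start, the method converges to the maximal solution, even when the closed-loop matrix has eigenvalues on the imaginary axis. The residual after $k$ steps is $O(1/k)$ with an explicit constant, and the convergence is ultimately quadratic if the solution is stabilizing. The argument extends to discrete-time and stochastic Riccati equations with steps in $[0,1]$. We then show that the exponent in $O(1/k)$ cannot be improved uniformly in the dimension. The same construction gives equations on which the line search needs exponentially more iterations than Newton's method without it.

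## 1. Introduction

The optimal feedback for a linear system with a quadratic cost is determined by the algebraic Riccati equation

$$
\mathcal R(X):=A^*X+XA+Q-XGX=0, \tag{1.1}
$$

where $Q$ is Hermitian and $G$ is positive semidefinite. Kleinman [9] showed that Newton's method behaves unusually well on this equation. It converges from any start $X_0$ that makes $A-GX_0$ stable, and after the first step the iterates decrease monotonically. That first step, however, can overshoot by many orders of magnitude.

Benner and Byers [1] proposed an inexpensive remedy. Along the Newton direction, the residual is a quadratic polynomial in the step size, so its norm can be minimized exactly over $[0,2]$. Their method is now a standard variant of Newton's method for (1.1), and large-scale solvers use versions of it [2].

The iterates of this method are no longer monotone, and its theory has remained conditional. Benner and Byers proved convergence to the stabilizing solution if the system is controllable and the step sizes satisfy

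$$
t_j\ge t_L>0\qquad\text{for all } j. \tag{1.2}
$$

Guo and Laub [8] weakened controllability to stabilizability. Condition (1.2) is of a different kind, because it concerns the output of the algorithm. It is assumed again in later work [2, Theorem 10], and to our knowledge it has been open whether the method converges without it. For general nonlinear equations the answer is no: Powell [11] showed that Newton's method with an exact line search can converge to a point that is not a root.

In this paper, we prove that this never happens for (1.1). We first study Newton's method with arbitrary step sizes in $(0,2)$ (Section 3). Although the iterates can oscillate, the points that *full* Newton steps would reach from them form a decreasing sequence. This bounds all of the Newton directions without any estimate on the inverse of the derivative. Convergence of the line search follows under the same hypotheses as for the undamped method, together with an $O(1/k)$ bound on the residual (Theorem 4.1). Whenever a stabilizing solution exists, (1.2) holds automatically.

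The rate $1/k$ is essentially the truth in the worst case. For a chain of $n\ge3$ integrators, the residual can decay as slowly as $k^{-n/(n-2)}$. If we give that system a state weight $q>0$, the line search needs at least a constant times $q^{-(n-2)/(2n)}$ iterations, whereas full steps need $O(\log(1/q))$ (Theorem 5.1).

## 2. Background

We review the facts about Riccati equations that we need and then state the algorithm.

### 2.1. Notation

Matrices are $n\times n$ and may be complex. For Hermitian matrices, $X\succeq Y$ means that $X-Y$ is positive semidefinite, and $X\succ Y$ means that it is positive definite. We write $\langle X,Y\rangle=\operatorname{tr}(XY)$ for their inner product, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_2$ for the Euclidean and spectral norms. If $X\succeq0$, then $\|X\|_F\le\operatorname{tr}X$. The standard basis vectors are $e_1,\dots,e_n$.

A matrix or linear operator is *stable* if all its eigenvalues have negative real part. For Hermitian $X$, let

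$$
A_X=A-GX,\qquad L_X(H)=A_X^*H+HA_X .
$$

We call $X$ *stabilizing* if $A_X$ is stable. In that case $L_X$ is invertible, and

$$
L_X(H)=-W\quad\Longleftrightarrow\quad H=\int_0^\infty e^{sA_X^*}\,W\,e^{sA_X}\,ds. \tag{2.1}
$$

In particular, $L_X(H)\preceq0$ implies $H\succeq0$.

### 2.2. Riccati equations

We work under the usual hypotheses for Newton's method.

**Assumption.** *We have $Q=Q^*$ and $G\succeq0$. The starting matrix $X_0$ is Hermitian and stabilizing, and $\mathcal R(Y)\succeq0$ for some Hermitian $Y$.*

The last condition is necessary for (1.1) to have a Hermitian solution. It holds with $Y=0$ if $Q\succeq0$.

Under the Assumption, (1.1) has a *maximal solution* $X_+$, which satisfies $X_+\succeq Y$ for every Hermitian $Y$ with $\mathcal R(Y)\succeq0$. The eigenvalues of $A_{X_+}$ lie in the closed left half-plane. If $Q\succeq0$ and $(Q,A)$ is detectable, then $X_+$ is stabilizing. See [10, Section 9.1] for these facts. When $X_+$ is not stabilizing, the derivative of $\mathcal R$ is singular at the solution. Guo and Lancaster [7] studied undamped Newton steps in this *critical* case.

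The following fact is standard. We include a proof because we use it to identify limits.

**Lemma 2.1.** *If $X$ is a Hermitian solution of (1.1) and the eigenvalues of $A_X$ lie in the closed left half-plane, then $X=X_+$.*

*Proof.* The matrix $\Delta=X_+-X\succeq0$ satisfies $A_X^*\Delta+\Delta A_X=\Delta G\Delta$. Hence $\ker\Delta$ is invariant under $A_X$. Suppose $\Delta\ne0$, and write $\Delta=U\Delta_1U^*$ with $U^*U=I$ and $\Delta_1\succ0$. With $A_1=U^*A_XU$, we have

$$
A_X^*U=UA_1^*,\qquad A_1^*\Delta_1+\Delta_1A_1=\Delta_1U^*GU\Delta_1 .
$$

Multiply the second equation by $\Delta_1^{-1}$ and take traces to get $2\operatorname{Re}\operatorname{tr}A_1=\operatorname{tr}(U^*GU\Delta_1)$. The left side is nonpositive and the right side is nonnegative, so both vanish. Thus $GU=0$ and the eigenvalues of $A_1$ are purely imaginary. But then $A_{X_0}^*U=A_X^*U=UA_1^*$, which contradicts the stability of $A_{X_0}$. ∎

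### 2.3. Benner and Byers's line search

Since $\mathcal R$ is quadratic, its Taylor expansion is exact:

$$
\mathcal R(Y)=\mathcal R(X)+L_X(Y-X)-(Y-X)G(Y-X). \tag{2.2}
$$

The *Newton direction* at a stabilizing $X$ is the solution $N$ of $L_X(N)=-\mathcal R(X)$. With $V=NGN\succeq0$, equation (2.2) gives

$$
\mathcal R(X+tN)=(1-t)\mathcal R(X)-t^2V. \tag{2.3}
$$

**Definition 2.2 (Exact line search).** *Fix a norm $\|\cdot\|$ and a number $\tau\in[1,2]$. Given $X_j$, stop if $\mathcal R(X_j)=0$. Otherwise, let $N_j$ be the Newton direction at $X_j$, let $t_j$ be any minimizer of $\|\mathcal R(X_j+tN_j)\|$ over $0\le t\le\tau$, and set $X_{j+1}=X_j+t_jN_j$.*

The method of [1] uses the Frobenius norm and $\tau=2$. The generalized equation treated there, which has a nonsingular descriptor matrix $E$, takes the form (1.1) in the unknown $E^*XE$ with the same residual. Throughout, we write $r_j=\|\mathcal R(X_j)\|$ and $V_j=N_jGN_j$.

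## 3. Damped Newton iterations

In this section the step sizes are arbitrary. We follow the endpoint of the full Newton step,

$$
Z=X+N,
$$

which we call the *target* of $X$.

**Example 3.1.** Let $\mathcal R(x)=1-x^2$ and $x_0=3$, whose target is $5/3$. A step of size $7/4$ gives $x_1=2/3$, which is on the other side of the solution. The target of $x_1$ is $13/12$. It lies between the solution and the previous target.

The same thing happens in every dimension.

**Lemma 3.2.** *Let $X$ be stabilizing, with Newton direction $N$ and target $Z$. Then $Z\succeq X_+$. If $0<t<2$, then $X'=X+tN$ is stabilizing, and its target $Z'$ satisfies $Z'\preceq Z$.*

*Proof.* Taking $Y=X_+$ in (2.2) and using $\mathcal R(X)=-L_X(N)$ gives

$$
L_X(Z-X_+)=-(X-X_+)G(X-X_+)\preceq0 .
$$

Hence $Z\succeq X_+$.

Next, expand around $X'$. We have $Z-X'=(1-t)N$, and $\mathcal R(Z)=-V$ by (2.3). So (2.2) with $Y=Z$ gives

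$$
\mathcal R(X')+L_{X'}(Z-X')=-V+(1-t)^2V=-t(2-t)V. \tag{3.1}
$$

With $Y=X_+$, it gives $\mathcal R(X')+L_{X'}(X_+-X')\succeq0$. Subtracting,

$$
L_{X'}(Z-X_+)\preceq-t(2-t)V .
$$

Suppose that $A_{X'}y=\lambda y$ with $y\neq0$ and $\operatorname{Re}\lambda\ge0$. Then

$$
0\le 2\operatorname{Re}\lambda\;\,y^*(Z-X_+)y\le-t(2-t)\,y^*NGNy .
$$

This forces $GNy=0$, so $A_Xy=A_{X'}y=\lambda y$, a contradiction. Thus $X'$ is stabilizing.

Its target satisfies $\mathcal R(X')+L_{X'}(Z'-X')=0$. Subtracting this from (3.1) gives $L_{X'}(Z-Z')=-t(2-t)V\preceq0$, and so $Z\succeq Z'$. ∎

Both parts of this lemma have precedents. Benner and Byers proved that stability is preserved when a stabilizing solution exists. In control terms, $Z$ is the cost matrix of the feedback defined by $X$, and its decrease is a relaxed form of policy improvement. That idea appears in the analysis of Gauss–Newton policy gradient methods [3, 5]. We use it to control the Newton directions.

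**Theorem 3.3.** *Let $X_{j+1}=X_j+t_jN_j$ with any step sizes $t_j\in(0,2)$. Then every $X_j$ is stabilizing, the sequence $(X_j)$ is bounded, and*

$$
\|N_j\|_F\le\nu:=\|N_0\|_F+\operatorname{tr}(X_0+N_0-X_+)\qquad\text{for all } j. \tag{3.2}
$$

*If $\sum_j t_j(2-t_j)=\infty$, then $X_j\to X_+$.*

*Proof.* By Lemma 3.2, the iterates are stabilizing and their targets satisfy $Z_0\succeq Z_1\succeq\cdots\succeq X_+$. The differences $D_j=Z_j-Z_{j+1}$ are therefore positive semidefinite, with $\sum_j\operatorname{tr}D_j\le\operatorname{tr}(Z_0-X_+)$. Now

$$
N_{j+1}=Z_{j+1}-X_{j+1}=(1-t_j)N_j-D_j .
$$

Since $|1-t_j|\le1$, for $k>J$ we obtain

$$
\|N_k\|_F\le\|N_J\|_F\prod_{j=J}^{k-1}|1-t_j|+\sum_{j=J}^{k-1}\operatorname{tr}D_j. \tag{3.3}
$$

The case $J=0$ gives (3.2). It follows that $X_j=Z_j-N_j$ is bounded.

Suppose that $\sum_jt_j(2-t_j)=\infty$. Because $(1-t)^2=1-t(2-t)$, the product in (3.3) tends to zero for each $J$. Letting $k\to\infty$ and then $J\to\infty$ shows that $N_k\to0$. So $X_k$ and $Z_k$ have a common limit $Z_\infty\succeq X_+$. This limit solves (1.1), since $\mathcal R(Z_k)=-V_k\to0$. By maximality, $Z_\infty=X_+$. ∎

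## 4. Convergence of the line search

### 4.1. The continuous-time equation

Our main result is the following.

**Theorem 4.1.** *Under the Assumption, the exact line search is well defined. It either stops at $X_+$ or produces a sequence of stabilizing matrices that converges to $X_+$. There is a finite $\omega$ such that*

$$
r_k\le\frac{4\omega}{k+2}\qquad\text{for all } k. \tag{4.1}
$$

*For the Frobenius norm, we may take $\omega=\max\{r_0/2,\ \|G\|_2\,\nu^2\}$ with $\nu$ from (3.2).*

*If $X_+$ is stabilizing, then (1.2) holds. In that case, unless the method stops, $t_j\to1$ and the convergence is quadratic.*

When $Q\succeq0$, we have $X_+\succeq0$, so $X_+$ can be dropped from (3.2). The bound (4.1) can then be evaluated after the first Lyapunov solve.

The proof uses two short lemmas. The first says that a long step is accepted only if it produces a correspondingly large decrease.

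**Lemma 4.2.** *Every step of the exact line search satisfies $r_{j+1}\le(1-t_j/2)\,r_j$.*

*Proof.* For $0\le\sigma<1$, equation (2.3) gives

$$
\mathcal R(X_j+\sigma t_jN_j)=\sigma^2\,\mathcal R(X_{j+1})+(1-\sigma)(1+\sigma-\sigma t_j)\,\mathcal R(X_j).
$$

Both coefficients are nonnegative, and the left side has norm at least $r_{j+1}$. Hence

$$
(1-\sigma^2)\,r_{j+1}\le(1-\sigma)(1+\sigma-\sigma t_j)\,r_j .
$$

Divide by $1-\sigma$ and let $\sigma\to1$. ∎

**Lemma 4.3.** *Let $\omega>0$, and let $r_0,r_1,\dots$ be nonnegative numbers with $r_0\le2\omega$. Suppose that $r_{j+1}\le(1-t)r_j+\omega t^2$ for all $j$ and all $t\in[0,1]$. Then $r_k\le4\omega/(k+2)$, and $r_{j+1}<r_j$ whenever $r_j>0$.*

*Proof.* The choice $t=0$ shows that the sequence is nonincreasing. So $t=r_j/(2\omega)$ lies in $[0,1]$, and it gives $r_{j+1}\le r_j\bigl(1-r_j/(4\omega)\bigr)$. While the terms are positive, this implies $1/r_{j+1}\ge1/r_j+1/(4\omega)$. Sum over $j$ and use $1/r_0\ge1/(2\omega)$. ∎

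*Proof of Theorem 4.1.* We show in turn that the method is well defined, that the residuals tend to zero, and that the iterates converge.

**Well-defined iterates.** Let $X_j$ be stabilizing with $r_j>0$. By (2.3), small positive steps reduce the residual, so $t_j>0$. If $t_j<2$, then $X_{j+1}$ is stabilizing by Lemma 3.2. If $t_j=2$, then $r_{j+1}=0$ by Lemma 4.2, and the method stops. In that case $X_{j+1}$ is a limit of the stabilizing matrices $X_j+tN_j$ as $t\to2$. Thus, whenever the method stops, Lemma 2.1 shows that it stops at $X_+$.

**Residuals.** Every Newton direction that the method computes is preceded only by steps in $(0,2)$, so it obeys (3.2). Therefore $\|V_j\|_F\le\|G\|_2\nu^2$. By equivalence of norms, we can choose a finite $\omega\ge r_0/2$ with $\|V_j\|\le\omega$ for all $j$. Since $\tau\ge1$, equation (2.3) gives $r_{j+1}\le(1-t)r_j+\omega t^2$ for all $t\in[0,1]$. Lemma 4.3 now gives (4.1).

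**Iterates.** If the sequence is infinite, it is bounded by Theorem 3.3. Each of its limit points solves (1.1) and is a limit of stabilizing matrices. By Lemma 2.1, each limit point is $X_+$.

**Step sizes.** Suppose that $X_+$ is stabilizing and the sequence is infinite. Then $L_{X_j}^{-1}\to L_{X_+}^{-1}$, so $\|V_j\|\le Kr_j^2$ for a constant $K$. Comparing with the step $t=1$ gives $r_{j+1}\le Kr_j^2$. Near $X_+$ the residual and the error are comparable, so the convergence is quadratic. Finally, (2.3) gives

$$
|1-t_j|\,r_j\le r_{j+1}+4\|V_j\|\le5Kr_j^2,
$$

and hence $t_j\to1$. Every $t_j$ is positive, so (1.2) follows. ∎

**Remark 4.4.** The proof also covers backtracking. Fix $\alpha\in(0,1)$ and take the first $t\in\{1,\frac12,\frac14,\dots\}$ with $\|\mathcal R(X_j+tN_j)\|\le(1-\alpha t)r_j$. By (2.3), the accepted step satisfies $t_j\ge\min\{1,(1-\alpha)r_j/(2\omega)\}$. Again $r_k=O(1/k)$ and $X_k\to X_+$.

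### 4.2. Discrete-time and stochastic equations

For steps in $[0,1]$, concavity can replace the exact expansion (2.2). We use the setting in which Damm and Hinrichsen [4] analyzed undamped Newton steps.

Let $\mathcal D$ be an open convex set of Hermitian matrices such that $X\in\mathcal D$ and $Y\succeq X$ imply $Y\in\mathcal D$. In this subsection, $\mathcal R$ is any $C^2$ map from $\mathcal D$ to the Hermitian matrices, and $L_X$ is its derivative. We assume that $\mathcal R$ is *concave*, meaning that

$$
\mathcal R(Y)\preceq F_X(Y):=\mathcal R(X)+L_X(Y-X)\qquad\text{for all }X,Y\in\mathcal D.
$$

We also assume that each $L_X$ is *resolvent positive*, meaning that $(\lambda-L_X)^{-1}$ preserves positive semidefiniteness for all large real $\lambda$. For such an operator $L$, the following are equivalent [4, 12]:

- $L$ is stable;
- $L(H)\prec0$ for some $H\succ0$;
- $-L^{-1}$ exists and preserves positive semidefiniteness.

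When they hold, $-L^{-1}$ also preserves positive definiteness, because it is an open map. We call $X$ stabilizing if $L_X$ is stable.

This setting includes the rational equations of stochastic control in [4]. It also includes the discrete-time Riccati operator

$$
\mathcal R(X)=A^*XA-X+Q-A^*XB\,(W+B^*XB)^{-1}B^*XA
$$

on $\mathcal D=\{X: W+B^*XB\succ0\}$.

**Theorem 4.5.** *In this setting, suppose that $\mathcal R(X)=0$ has a stabilizing solution. From every stabilizing $X_0\in\mathcal D$, the exact line search with $\tau=1$ reaches this solution or converges to it.*

*Proof.* By the inverse function theorem at the stabilizing solution, there is a $Y\in\mathcal D$ with $\mathcal R(Y)\succ0$.

Let $X$ be stabilizing with target $Z$, so that $F_X(Z)=0$. Then $L_X(Z-Y)=-F_X(Y)\preceq-\mathcal R(Y)$. Thus $Z\succ Y$, and so $Z\in\mathcal D$.

Let $X'=(1-t)X+tZ$ with $0<t\le1$, and consider the affine map $\Phi=F_{X'}-F_X$. Concavity gives $\Phi(X)\succeq0$ and $\Phi(X')\preceq0$. Since $\Phi(X')=(1-t)\Phi(X)+t\Phi(Z)$, we conclude that $F_{X'}(Z)=\Phi(Z)\preceq0$. Therefore

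$$
L_{X'}(Z-Y)=F_{X'}(Z)-F_{X'}(Y)\preceq-\mathcal R(Y)\prec0, \tag{4.2}
$$

and $X'$ is stabilizing. Its target $Z'$ satisfies $L_{X'}(Z-Z')=F_{X'}(Z)\preceq0$, so $Z'\preceq Z$.

It follows that all iterates and targets lie in the convex hull of $X_0$ and $\{Z:Y\preceq Z\preceq Z_0\}$. This is a compact subset of $\mathcal D$. By Taylor's theorem, the hypothesis of Lemma 4.3 holds for some $\omega$, and so $r_k=O(1/k)$.

Any limit point $\bar X$ of the iterates is therefore a solution. Passing to the limit in (4.2) gives $L_{\bar X}(H)\prec0$ for $H=\lim_j Z_j-Y\succeq0$. The strict inequality survives the addition of a small multiple of $I$ to $H$, so $\bar X$ is stabilizing.

Finally, if $X$ and $\tilde X$ are stabilizing solutions, then concavity gives $L_X(\tilde X-X)\succeq0$, and hence $\tilde X\preceq X$. By symmetry they are equal. ∎

## 5. Slow convergence

We now show that the line search can be almost as slow as (4.1) allows. Fix $n\ge3$ and consider the chain of integrators

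$$
A=\sum_{i=1}^{n-1}e_ie_{i+1}^T,\qquad G=e_ne_n^T,\qquad Q=q\,e_1e_1^T,\qquad q\ge0. \tag{5.1}
$$

We write $\mathcal R_q$ for its Riccati operator. The system is controllable. For $q>0$ it is also observable, so $X_+$ is stabilizing. For $q=0$, Lemma 2.1 gives $X_+=0$. In this section all iterates are real, and the line search uses the Frobenius norm with any $\tau\in[1,2]$.

**Theorem 5.1.** *There are a stabilizing $X_0$ and constants $c,q_0>0$, all depending only on $n$, with the following properties.*

1. *If $q=0$, then for all $k$ the exact line search satisfies*
$$
r_k\ge c\,(k+1)^{-n/(n-2)},\qquad \|X_k-X_+\|_F\ge c\,(k+1)^{-1/(n-2)} .
$$
2. *If $0<q\le q_0$, then the exact line search satisfies*
$$
\|X_k-X_+\|_F\ge c\,\|X_+\|_F\qquad\text{whenever}\qquad k+1\le(q_0/q)^{(n-2)/(2n)} .
$$
3. *If $0<q\le q_0$, then Newton's method with full steps from the same $X_0$ reaches relative error $\delta<1/4$ in $O(\log(1/q)+\log\log(1/\delta))$ iterations. The implied constant depends only on $n$.*

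Since $n/(n-2)\to1$, the first statement shows that no bound $r_k=O(k^{-\beta})$ with $\beta>1$ holds for all Riccati equations.

### 5.1. The structure of the example

The first column of $A$ is zero, so $\mathcal R_q(X)_{11}=q-X_{n1}^2$. The entry $x=X_{n1}$ therefore obeys a scalar Newton iteration. A step of size $t$ sends it to

$$
x'=\Bigl(1-\frac t2\Bigr)x+\frac{tq}{2x}. \tag{5.2}
$$

Here $x>0$ for stabilizing $X$, because $x$ is the constant coefficient of the characteristic polynomial of $A_X$. (Gleich, Lim, and Yu [6] use a closed scalar recurrence in a similar way to analyze Newton's method for a quadratic vector equation.)

The example also has a scaling symmetry. For $w>0$, let $T=\operatorname{diag}(w^n,w^{n-1},\dots,w)$, and define $\hat X$ and $\hat q$ by

$$
X=w^{-1}T\hat XT,\qquad q=w^{2n}\hat q .
$$

We refer to this as *scaling by $w$*. From $TA=wAT$ and $Te_n=we_n$, we get

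$$
\mathcal R_q(X)=T\,\mathcal R_{\hat q}(\hat X)\,T,\qquad TA_XT^{-1}=wA_{\hat X},\qquad N=w^{-1}T\hat NT, \tag{5.3}
$$

where $\hat N$ is the Newton direction of $\mathcal R_{\hat q}$ at $\hat X$. In particular, $Ne_n=T\hat Ne_n$ and $X_{n1}=w^n\hat X_{n1}$.

For $q>0$, let $\varepsilon=q^{1/(2n)}$. Scaling by $\varepsilon$ turns $X_+$ into the stabilizing solution $P$ of $\mathcal R_1(P)=0$. We have $P_{nn}=-\operatorname{tr}A_P>0$, and for $q\le1$,

$$
\varepsilon P_{nn}=(X_+)_{nn}\le\|X_+\|_F\le\varepsilon\|P\|_F. \tag{5.4}
$$

We will scale each iterate into a fixed set. Let $\mathcal K$ consist of the pairs $(q,X)$ such that $0\le q\le1$, the matrix $X$ is stabilizing, and $S=-\mathcal R_q(X)$ is positive semidefinite with all diagonal entries at most $1$. Let $\mathcal K_1$ be the subset on which $X_{n1}\ge1$.

**Lemma 5.2.** *The set $\mathcal K_1$ is compact. There are constants $0<a<1<C$, depending only on $n$, such that*

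$$
0\preceq X\preceq CI\ \text{ and }\ -N_{nn}\ge2a\operatorname{tr}S\ \text{ on }\mathcal K,\qquad\quad \|Ne_n\|_2\le C\ \text{ on }\mathcal K_1 .
$$

*Proof.* On $\mathcal K$, the matrix $X$ is the stabilizing, and hence maximal, solution of the Riccati equation with constant term $Q+S$. Since $0\preceq Q+S\preceq(n+1)I$, maximality gives $0\preceq X\preceq\bar X$, where $\bar X$ is the maximal solution for the constant term $(n+1)I$. By (2.1),

$$
-N_{nn}\ge\Bigl\langle S,\ \int_0^1e^{sA_X}\,G\,e^{sA_X^T}\,ds\Bigr\rangle .
$$

The pair $(A_X,e_n)$ is controllable for every $X$. So the integral is positive definite, uniformly on the compact set $0\preceq X\preceq\bar X$. This proves the bounds on $\mathcal K$.

To see that $\mathcal K_1$ is closed, let $(q,X)$ be a limit point. We only need to exclude imaginary eigenvalues of $A_X$. Let $y$ be an eigenvector for such an eigenvalue. Then $y^*L_X(X)y=0$, while $L_X(X)=-(Q+S)-XGX$. Hence $GXy=0$ and $y^*(Q+S)y=0$. The first equation makes $y$ an eigenvector of $A$, and so a multiple of $e_1$. The second then contradicts $(Q+S)_{11}=X_{n1}^2\ge1$.

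Thus $\mathcal K_1$ is compact, and the continuous function $N$ is bounded on it. ∎

### 5.2. Proof of Theorem 5.1

We measure the scale of an iterate by $w=X_{n1}^{1/n}$. Lemma 4.2 and (5.2) force the residual to decrease at least as fast as $w^n$. The quadratic term $V$ decreases only as $w^2$. For $n\ge3$, the ratio of the two shrinks with $w$, and we will show that it bounds the step size.

**The starting point.** Let $\eta=a^2/(nC^2)$. Choose $w_0>0$ so that

$$
Cw_0\le a/3,\qquad w_0^{2n-2}\le\eta/4,
$$

and set $q_0=w_0^{2n}/2$. Let $X_0$ be the stabilizing solution of

$$
\mathcal R_0(X_0)=-\operatorname{diag}\bigl(w_0^{2n},0,\dots,0,\ \eta w_0^2/2\bigr).
$$

It exists by controllability and observability, and $(X_0)_{n1}=w_0^n$.

Fix $0\le q\le q_0$. Write $S_j=-\mathcal R_q(X_j)$ and $w_j=(X_j)_{n1}^{1/n}$. Let $J$ be the first index with $w_J^{2n}<2q$, or $J=\infty$ if there is none.

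**The invariants.** Consider the convex cone

$$
\mathcal C=\Bigl\{H\succeq0:\ H_{nn}\ge\tfrac{\sqrt3}{2}\|H\|_F\Bigr\}.
$$

Its nonzero elements make an angle of at most $30^\circ$ with $e_ne_n^T$. Hence

$$
\langle H,H'\rangle\ge\tfrac12\|H\|_F\|H'\|_F\qquad\text{for } H,H'\in\mathcal C. \tag{5.5}
$$

We claim that the following hold for all $j\le J$:

- (a) $S_j\in\mathcal C$;
- (b) $(S_j)_{ii}\le w_j^{2(n+1-i)}$ for all $i$;
- (c) $w_j\le w_0$ and $r_j\le\eta\, w_0^{2-n}w_j^{n}$.

They hold for $j=0$, because $S_0=\operatorname{diag}(w_0^{2n}-q,0,\dots,0,\eta w_0^2/2)$ and the first entry is at most half of the last. Assume that they hold for some $j<J$. We drop the index $j$ and use primes for $j+1$.

**The quadratic term.** Scale by $w$. By (a) and (b), the scaled pair lies in $\mathcal K_1$, and $\hat S_{11}=1-\hat q\ge1/2$. In particular, the method has not stopped. Let $g=Ne_n$, so that $V=gg^T$. Lemma 5.2 and (5.3) give

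$$
-g_n\ge aw,\qquad |g_i|\le Cw^{n+1-i},\qquad \sum_{i<n}g_i^2\le C^2w^4\le g_n^2/9. \tag{5.6}
$$

Thus $V_{nn}\ge\frac9{10}\|V\|_F$, so $V\in\mathcal C$. Also $v:=\|V\|_F\ge a^2w^2$. Together with (c), this gives

$$
\frac rv\le\frac1{nC^2}\Bigl(\frac w{w_0}\Bigr)^{n-2}\le\frac13. \tag{5.7}
$$

**The step size.** By (2.3), $t^2v\le r'+|1-t|\,r\le2r$. So $0<t<1$, and $S'=(1-t)S+t^2V$ is a nonzero element of $\mathcal C$. This proves (a). Since $t$ is an interior minimizer, $\langle S',-S+2tV\rangle=0$. By (5.5),

$$
t\,r'v\le2t\langle S',V\rangle=\langle S',S\rangle\le r'r .
$$

Therefore

$$
t\le r/v. \tag{5.8}
$$

**Closing the induction.** From (5.2) and $w^{2n}\ge q$, we get

$$
(1-t/2)\,w^n\le(w')^n\le w^n. \tag{5.9}
$$

Combined with Lemma 4.2, this proves (c).

For $i=1$, property (b) holds because $S'_{11}=(w')^{2n}-q$. For $i\ge2$, let $m=n+1-i\le n-1$. By (5.7) and (5.8), $C^2t\le1/n$. Using (5.6), Bernoulli's inequality, and (5.9),

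$$
S'_{ii}\le w^{2m}\bigl(1-t+C^2t^2\bigr)\le w^{2m}\Bigl(1-\frac{n-1}{n}\,t\Bigr)\le w^{2m}\Bigl(1-\frac t2\Bigr)^{2(n-1)/n}\le(w')^{2m}.
$$

This proves (b) and completes the induction.

**The errors.** Let $y_j=(w_0/w_j)^{n-2}$. For $j<J$, equations (5.7) and (5.8) give $t_jy_j\le1$. Then (5.9) gives

$$
y_{j+1}\le\frac{y_j}{1-t_j/2}\le y_j(1+t_j)\le y_j+1 .
$$

Hence

$$
w_k\ge w_0\,(k+1)^{-1/(n-2)}\qquad\text{for } k\le J. \tag{5.10}
$$

Lemma 3.2 gives $X_k-X_+\succeq-N_k$. With (5.6), this yields

$$
\|X_k-X_+\|_F\ge aw_k\qquad\text{for } k<J. \tag{5.11}
$$

If $q=0$, then $J=\infty$, and we have the error bound in statement 1.

If $q>0$ and $J$ is finite, then (5.10) at $k=J$ gives $J+1>(q_0/q)^{(n-2)/(2n)}$. So every $k$ in the range of statement 2 satisfies $k<J$, and therefore $w_k\ge\varepsilon$. Statement 2 now follows from (5.11) and (5.4).

**The residuals.** Let $q=0$ and $\gamma=1-2/n$. By (c), $w_j^2$ is at least a constant times $r_j^{2/n}$. So (5.8) gives $t_j\le r_j/(a^2w_j^2)\le b\,r_j^\gamma$ for a constant $b$. Since $\langle S_j,V_j\rangle\ge0$, we also have $r_{j+1}\ge(1-t_j)r_j$. As $t_j\le1/3$,

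$$
r_{j+1}^{-\gamma}\le\frac{r_j^{-\gamma}}{1-t_j}\le r_j^{-\gamma}(1+2t_j)\le r_j^{-\gamma}+2b .
$$

Thus $r_k\ge(r_0^{-\gamma}+2bk)^{-1/\gamma}$, which completes statement 1.

**Full steps.** Now let $X_j$ denote the undamped iterates, with $q>0$. We have $S_0\succeq0$ and $S_{j+1}=V_j\succeq0$. So $N_j\preceq0$ and $X_0\succeq X_1\succeq\cdots\succeq X_+$.

Let $u_j$ be the smallest $u\ge\varepsilon$ such that $(S_j)_{ii}\le u^{2(n+1-i)}$ for all $i$. Scaling by $u_j$ gives a pair in $\mathcal K$. If $u_j>\varepsilon$, then $\operatorname{tr}\hat S\ge1$, and Lemma 5.2 gives

$$
(X_{j+1})_{nn}\le(1-a/C)\,(X_j)_{nn}.
$$

By (5.4), this entry never falls below $\varepsilon P_{nn}$. Hence $u_j=\varepsilon$ for some $j=O(\log(1/q))$.

At that point, scaling by $\varepsilon$ gives a pair $(1,\hat X)$ in the compact set $\mathcal K_1$, because $\hat X_{n1}^2=1+\hat S_{11}$. The remaining scaled iterates are those of Newton's method for the fixed equation $\mathcal R_1=0$. By Theorem 3.3, they converge to $P$ from every such $\hat X$. By continuity and compactness, a bounded number of steps brings them into a neighborhood of $P$ in which the convergence is quadratic. Finally, $\|X-X_+\|_F\le\varepsilon\|\hat X-P\|_F$ and (5.4) convert the scaled error into a relative error. This proves statement 3. ∎

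## 6. Discussion

In exact arithmetic, the line search of Benner and Byers converges under the hypotheses that are used for Newton's method itself. It needs no restart and no lower bound on the step size. Such safeguards still matter for speed, since minimizing the residual at each step can raise the iteration count from logarithmic to polynomial in $1/q$. Theorem 3.3 gives considerable freedom in designing them. For example, any rule that keeps the steps in $[t_L,2-t_L]$ converges, whether or not it reduces the residual.

Two questions remain. We have shown that $1$ is the best exponent in (4.1) over all dimensions, but we have not determined the best exponent for each fixed $n$. Also, our proofs use exact solutions of the Lyapunov equations. Large-scale methods solve them approximately [2], and it would be useful to know which stopping rules keep the sequence of targets bounded.
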